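\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Bernoulli Poisson suspensions]{Bernoulli Poisson suspensions for infinite-measure preserving group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cocycle over an ergodic transformation $S$, with values in a countable group $\Gamma$, defines an action of $\Gamma$ on a space of trajectories. Suppose that $S$ has finite entropy, and that the cocycle takes finitely many values and has positive asymptotic entropy. We prove that the Poisson suspension of this infinite-measure preserving action is isomorphic to a Bernoulli shift over $\Gamma$. The group need not be amenable, and no mixing is assumed of $S$. For sofic groups the base entropy is given by Krengel's formula, which is therefore a complete invariant of these suspensions. In particular, the Poisson suspension of every ergodic geodesic current of positive entropy on a closed nonpositively curved manifold is Bernoulli.
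\end{abstract}

\maketitle

\section{Introduction}

The Poisson suspension turns an action preserving an infinite measure into a probability preserving action. It is the motivating example for Meyerovitch's quasi-factors \cite{M}, and one would like to know its entropy and its isomorphism class. For a quasi-finite transformation, Janvresse, Meyerovitch, Roy and de la Rue \cite{JMRR} proved that the entropy of the suspension is Krengel's entropy \cite{Kr}: the entropy of an induced map, multiplied by the measure of the inducing set. This formula fails for general transformations \cite{JR}. Suspensions of null recurrent Markov chains are Bernoulli, by work of Kalikow \cite{Kal} and Grabinsky \cite{Gr}.

For non-amenable groups the isomorphism question is harder. Bernoulli shifts over a sofic group are classified by base entropy \cite{Bo,Se2}, but Ornstein's criteria for recognizing them are not available. Even a factor of a Bernoulli shift need not be Bernoulli \cite{Po}.

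In this paper we answer both questions for a class of actions modelled on Kakutani towers. Let $\Gamma$ be a countable group, $\Sigma$ a finite alphabet and $g:\Sigma\to\Gamma$ a map. Let $\nu$ be an ergodic invariant probability for the shift $S$ on $Y=\Sigma^{\Z}$, with entropy $h$. A \emph{line} is an orbit of the skew product
$$(\gamma,y)\mapsto(\gamma g(y_0),Sy)$$
on $\Gamma\times Y$. The group acts on the space $X$ of lines by left multiplication. Put
$$c_n(y)=g(y_0)\cdots g(y_{n-1}),\qquad \alpha=\lim_{n\to\infty}\frac1nH_\nu(c_n).$$
When the asymptotic entropy $\alpha$ is positive, $\nu$ induces an infinite ergodic invariant measure $\mu$ on $X$. The system $(Y,t\nu,S)$ plays the role of an induced map for $(X,t\mu)$, so the analogue of Krengel's entropy is $th$.

\begin{theorem}\label{thm:main}
Suppose $\alpha>0$, and let $t>0$. The Poisson suspension of the action of $\Gamma$ on $(X,t\mu)$ is isomorphic to a Bernoulli shift over $\Gamma$, whose base entropy can be taken arbitrarily close to $th$. If $\Gamma$ is sofic, the base entropy equals $th$.
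\end{theorem}

Nothing beyond ergodicity is asked of $S$. It may have eigenvalues or any other zero entropy factor, and it may be a non-Bernoulli K-automorphism. Every line carries a complete orbit of $S$, yet the isomorphism class of the suspension retains only the number $th$. The main application, theorem \ref{thm:geodesics}, concerns Poisson processes of geodesics in the universal cover of a closed nonpositively curved manifold. There the condition $\alpha>0$ is just positivity of the entropy of the geodesic flow. Since $\alpha>0$ forces exponential growth, theorem \ref{thm:main} says nothing about $\Gamma=\Z$.

The closest earlier work that we know concerns independent letters, where the suspension is a random interlacement \cite{Sz}. Bowen \cite{Bo2} approximated interlacements by Poisson processes of finite paths, and Borb\'enyi, R\'ath and Rokob \cite{BRR} proved that they are factors of Bernoulli shifts. Our proof borrows three ideas. That a Poisson cloud of sufficiently scattered trajectories resembles a cloud of independent pieces is the mechanism of \cite{JR}. The coupling in section \ref{sec:coupling} is a variant of the soft local times of Popov and Teixeira \cite{PT}. Applying the relative theory of a single transformation inside the orbits of a group goes back to Rudolph and Weiss \cite{RW}, and was developed for arbitrary groups by Seward \cite{Se1,Se2}.

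\section{Preliminaries and definitions}

A \emph{process} is an equivariant family $D=(D(\gamma))_{\gamma\in\Gamma}$ of random variables on a probability preserving $\Gamma$-system. We use the same letter for the factor it generates. Elements of $\Gamma$ are also called \emph{sites}, and $e$ is the identity.

Let $B(a)$ denote the Bernoulli shift of base entropy $a$. For infinite $\Gamma$, its isomorphism class does not depend on the choice of base \cite{Se2}. Hence $\prod_jB(a_j)\cong B(\sum_ja_j)$ for finite or summable sequences. For sofic $\Gamma$, the number $a$ is an invariant of $B(a)$, and every generating partition has entropy at least $a$ \cite{Bo,KL}.

\subsection{The action on lines and its suspension}

Until section \ref{sec:geodesics} we assume $\alpha>0$. Then $\Gamma$ is infinite, $h\ge\alpha$, and $\nu$ is aperiodic. Let $|\cdot|$ be word length in the subgroup generated by $g(\Sigma)$, and put $c_{-n}(y)=c_n(S^{-n}y)^{-1}$. Since $H(c_n)\le \E|c_n|\log(2|\Sigma|)+\log(n+1)$, Kingman's theorem gives $v>0$ such that
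\begin{equation}\label{eq:speed}
|c_n|/|n|\to v\quad\text{almost surely as }n\to\pm\infty .
\end{equation}
So almost every line visits each site finitely often. The skew product is thus dissipative, and there is a $\sigma$-finite $\Gamma$-invariant measure $\mu$ on $X$ with
$$\int_X\sum_{(\gamma,y)\in x}f(\gamma,y)\,d\mu(x)=\sum_\gamma\int_Yf(\gamma,y)\,d\nu(y)\qquad(f\ge0).$$
It is ergodic because $\nu$ is.

The measure $\mu$ is infinite. Indeed, for large $r$ the set $Y_r$ on which $|c_n|>2r$ for all $|n|>4r/v$ has measure at least $1/2$. A line contains at most $8r/v+1$ pairs $(\gamma,y)$ with $|\gamma|\le r$ and $y\in Y_r$. The ball of radius $r$ has at least $\exp(\alpha r)$ elements, so $\mu(X)\ge \exp(\alpha r)/(16r/v+2)$.

Write $X_t^*$ for the Poisson suspension of $(X,t\mu)$. Write $F_t$, or simply $F$, for the suspension of $(X\times[0,1],t\mu\times\mathrm{Leb})$, in which every line carries an independent uniform \emph{label}. The base has no invariant set of finite positive measure, so $F$ is ergodic. It is also free: an element $\gamma\ne e$ fixing a configuration would fix each of its lines, and their names would be periodic.

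The \emph{visits} to $\gamma$ are the pairs $(y,u)$ such that $(\gamma,y)$ lies on a line of the configuration with label $u$. They form a finite point process of intensity $t\nu\times\mathrm{Leb}$. The \emph{$n$-view} $V_n(\gamma)$ is its image under
$$(y,u)\mapsto(y_{-n}\cdots y_n,\lfloor2^nu\rfloor),$$
a counting measure on a finite set. Forgetting the second coordinate gives the unlabelled view $U_n(\gamma)$. The processes $V_n$ generate $F_t$, and the processes $U_n$ generate $X^*_t$. For counting measures, $|\cdot|$ denotes the $\ell^1$ norm.

\begin{lemma}\label{lem:spread}
Let $q_n$ be the law of $c_n$, and let $0<\beta<\alpha$. Then $q_n(c_n)\le\exp(-\beta n)$ with probability tending to one.
\end{lemma}

\begin{proof}
The set $G_n=\{\gamma:q_n(\gamma)>\exp(-\beta n)\}$ has at most $\exp(\beta n)$ elements. Suppose that $\limsup q_n(G_n)>0$.

Offer each element of $G_n$ at the price $\beta n+2\log(n+1)+C$, and each element of $g(\Sigma)$ at the price $C$. Choose $C$ so that the sum of $\exp(-\text{price})$ over all offers is at most $1/2$. Let $\|\gamma\|$ be the least total price of a product of offered elements equal to $\gamma$. Then $\sum_\gamma\exp(-\|\gamma\|)\le2$, and so $H(c_n)\le\E\|c_n\|+\log2$.

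By Kingman's theorem $\|c_n\|/n$ converges to a constant, almost surely and in $L^1$. Our supposition forces this constant to be at most $\beta$. Hence $\alpha\le\beta$, a contradiction.
\end{proof}

\subsection{Relative Bernoulli extensions for group actions}

A countably valued process $D$ is a \emph{layer} over a factor $Z$ if the variables $D(\gamma)$ are conditionally independent given $Z$. Their conditional laws may depend on $Z$.

An extension of $Z$ is \emph{layered} if it is generated over $Z$ by a finite or infinite sequence $D_1,D_2,\dots$, where $D_j$ is a layer over $Z_{j-1}=Z\vee D_1\vee\dots\vee D_{j-1}$. The \emph{weight} of this sequence is
\begin{equation}\label{eq:weight}
\omega=\sum_jH(D_j(e)\mid Z_{j-1})\le H\big((D_j(e))_{j}\mid Z\big).
\end{equation}

We use the following case of Thouvenot's relative isomorphism theory \cite{Th,Ki}. Let an ergodic transformation be generated by an aperiodic factor $Z$ of finite entropy, together with a finite partition $D$ whose iterates are conditionally independent given $Z$. Then $D$ is relatively very weak Bernoulli. Hence the system is generated by $Z$ and a partition $Q$ with $H(Q)=H(D\mid Z)$, whose iterates are independent and jointly independent of $Z$.

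\begin{proposition}\label{prop:layer}
A layered extension of weight $\omega<\infty$ of a free ergodic system $Z$ is isomorphic over $Z$ to $Z\times B(\omega)$.
\end{proposition}

\begin{proof}
First consider one finitely valued layer $D$. The full group of $Z$ contains an ergodic transformation $T$ \cite{Ke}, and by Dye's theorem we may take $T$ to have zero entropy. Write $Tz=\tau(z)z$ with $\tau(z)\in\Gamma$, and lift $T$ to the extension using $\tau$.

Given $z$, the variables $D(e)\circ T^n$ are values of $D$ at distinct sites, so they are independent. With $Z$ they generate a $T$-system, which is ergodic by the zero-one law. Take $Q$ as above for this system.

Given $z$, the $T$-orbits partition the sites into classes. On each class the translates of $Q$ are i.i.d.\ with a law not depending on $z$, and they carry the same information as the values of $D$ on that class. Different classes are conditionally independent. So the $\Gamma$-translates of $Q$ generate the required Bernoulli complement.

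A layer with values in $\mathbb N$ can be replaced by the sequence of layers $1_{\{D=j\}}$, with the same total weight. In general, apply the result to one layer after another and take the product of the complements.
\end{proof}

\subsection{Blocks}\label{sec:blocks}

A \emph{scale} is a triple $(P,\varepsilon,\ell)$, where $P$ is a finite partition of $Y$ refining the time-zero partition, $\varepsilon>0$ and $\ell\in\mathbb N$. Unless stated otherwise, $o(1)$ refers to $\ell\to\infty$ with $P$ and $\varepsilon$ fixed. Put $m=\lceil\varepsilon\ell\rceil$ and
$$Y^-=\{y:|c_{-j}(y)|\le2m\text{ for some }j\ge\ell\}.$$
By the strong form of Rokhlin's lemma \cite{Sh}, we can fix the base $E$ of a tower of height $\ell+m$ and measure at least $1-1/\ell$, with $E$ independent of $\{Y^-,Y\setminus Y^-\}\vee\bigvee_{i=0}^{\ell+m-1}S^{-i}P$. Put $\rho=t\nu(E)$, so that
\begin{equation}\label{eq:rho}
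\rho\ell\le t,\qquad \rho\ell=\frac{t}{1+\varepsilon}+o(1).
\end{equation}
Divide the labels into $2^d$ equal intervals, called \emph{classes}, where $\ell/2<2^d\le\ell$.

A \emph{block} is a triple $b=(\gamma,w,u)$, where $\gamma$ is a site, $w$ is a $P$-word of length $\ell$ with $\nu[w]>0$, and $u$ is a class. We regard it as a finite path starting at $\gamma$, and set
$$\lambda(b)=\rho\,\nu[w]\,2^{-d}.$$
A point $(\gamma,y)$ with $y\in E$ on a labelled line \emph{produces} a block. This block starts at $\gamma c_m(y)$, its word is the $P$-name of $y$ at times $m,\dots,m+\ell-1$, and its class is that of the line. Let $N(b)$ be the number of times $b$ is produced in $F$. Then $\E N(b)=\lambda(b)$.

The \emph{Poisson block process} $A$ of the scale is the i.i.d.\ process in which $A(\gamma)$ is an ordered list of Poisson$(\rho)$ many independent entries $(w,u)$, each with law $\nu[w]2^{-d}$. The multiplicities $A(b)$ are independent Poisson variables of means $\lambda(b)$. This process is a Bernoulli shift, and
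\begin{equation}\label{eq:HA}
H(A(e))=\frac{th}{1+\varepsilon}+o(1).
\end{equation}

For two jointly defined processes of blocks, let $\|D-D'\|$ be the sum of $\E|D(b)-D'(b)|$ over blocks starting at $e$. Define the view $V_n[D]$ as for lines, using only times at distance at least $n$ from both ends of a block. Since $V_n[N]\le V_n$, and a block makes $\ell$ visits, invariance and \eqref{eq:rho} give, for fixed $n$,
\begin{equation}\label{eq:view}
\E|V_n[D](e)-V_n(e)|\le\ell\|D-N\|+\varepsilon t+o(1).
\end{equation}

\begin{lemma}\label{lem:fano}
If $A$ is a Poisson block process and $\|A-D\|\le\delta\rho$, then $H(A(e)\mid D(e))\le\delta t\log|P|+o(1)$.
\end{lemma}

\begin{proof}
Let $J$ be the event that $A(e)$ has at least two entries, or has different multiplicities from $D(e)$. Off $J$, the list $A(e)$ is determined by $D(e)$. The indicator of $J$ and the length of $A(e)$ have entropy $o(1)$. The integral of that length over $J$ is at most $\delta\rho+\rho^2$, and an entry has at most $\ell|P|^\ell$ possible values.
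\end{proof}

\section{Coupling lines with independent blocks}\label{sec:coupling}

Consecutive blocks of a line are dependent. However, the next block may start at exponentially many sites, and this conceals the dependence. We use this to turn $N$ into an exact Poisson block process by a small change.

Fix a scale with $\varepsilon<\min(v/8,1/100)$ and $\ell$ large. Put $P^+=P\vee\{E,Y\setminus E\}$. A \emph{higher scale} is a scale $(P^+,\varepsilon',L)$ with $L\ge\ell$, and its objects are denoted $A'$, $N'$, $\rho'$.

A \emph{path} is either a labelled line, read in the alphabet $P^+$, or a block of a higher scale. A time on a path is \emph{active} if its letter lies in $E$ and is followed by at least $\ell+m-1$ further letters. An active time produces a block as in section \ref{sec:blocks}. Let $N[A']$ count the blocks produced by the paths of $A'$.

At an active time there are finitely many candidates for the block to be produced, all starting within distance $m$ of the current site. Let $p(b)$ be the conditional probability under $\nu$ that $b$ is produced, given the letters of the path up to and including the current one. Choose
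$$\theta\in(\varepsilon^3/2,\varepsilon^3),\qquad\zeta\in(1-2\varepsilon,1-\varepsilon)$$
so that on lines, almost surely, no $p(b)$ equals $\theta\lambda(b)$ and no sum of the $p(b)$ equals $\zeta$. This excludes only countably many values.

The \emph{test list} at an active time is defined as follows. It is empty if the current site is within distance $2m$ of the site of the path at an earlier active time. Otherwise, arrange the candidates with $p(b)<\theta\lambda(b)$ in a fixed order relative to the current site, and keep the longest initial part $b_1,\dots,b_r$ with total probability less than $\zeta$. Put
$$\sigma_i=p(b_1)+\dots+p(b_i),\qquad x_i=\log\frac{1-\sigma_{i-1}}{1-\sigma_i}.$$
The path \emph{tests} $b_1,b_2,\dots$ in turn, until it reaches the block that it produces or the list ends. The test of the produced block \emph{succeeds}, and the others \emph{fail}. The test of $b_i$ has \emph{length} $x_i$. Three facts follow from the definition:
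\begin{itemize}
\item given the letters so far and the failure of the preceding tests, a test of length $x$ succeeds with probability $1-\exp(-x)$;
\item a test of $b$ has length at most $p(b)/\varepsilon\le\varepsilon^2\lambda(b)$;
\item a path tests any given block at most once.
\end{itemize}

We order the tests of a block $b$. Tests made by lines are ordered by label. Tests made by paths of $A'$ are ordered lexicographically by
\begin{equation}\label{eq:order}
(j,u,s,w,i),
\end{equation}
where $j$ is the rank of the path in the list at its starting site, $u$ is its class, $s$ is the time, $w$ is the word read so far, and $i$ is the index in the test list.

\smallskip
\noindent\textbf{The sampling rule.} The input is $F$ or $A'$. For each block $b$, assign to its tests consecutive intervals of $[0,\infty)$ with the given lengths, starting from $0$. Independently for each $b$, take a rate one Poisson process $\Pi_b$, conditioned to miss the intervals of the failed tests and to meet each interval of a successful test. The output is $A(b)=\Pi_b[0,\lambda(b)]$, with the blocks at each site listed in uniformly random order.
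\smallskip

The output is a single layer over the input.

\begin{proposition}\label{prop:rule}
\begin{enumerate}
\item[(a)] For either input, the output $A$ is a Poisson block process.
\item[(b)] For the input $F$ and large $\ell$, we have $\|A-N\|\le10\varepsilon\rho$.
\item[(c)] For the input $A'$, the system $A\vee A'$ is a layered extension of $A$, of weight at most $H(A'(e)\mid A)$.
\end{enumerate}
\end{proposition}

Part (b) rests on the next lemma, which is where we use $\alpha>0$ in place of a mixing assumption.

\begin{lemma}\label{lem:list}
For large $\ell$, and conditionally on $y\in E$, the block produced by a line at $(\gamma,y)$ is on its test list with probability at least $1-3\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be generated by the $P^+$-letters at times $\le0$, and let $W$ be the $P$-word at times $0,\dots,\ell+m-1$. A subscript $E$ denotes conditioning on $E$.

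The information of the present $P^+$-letter given the earlier ones has integral $h$. By the chain rule, its integral over the levels $SE,\dots,S^{\ell+m-1}E$ is $\nu(E)H_E(W\mid\mathcal P)$. The complement of these levels is determined by the earlier letters and has measure $O(1/\ell)$, so it contributes $O(1/\ell)$. Hence $H_E(W\mid\mathcal P)\ge(\ell+m)h-O(1)$. Since $E$ is independent of $W$, we have $H_E(W)=(\ell+m)h+o(\ell)$. Therefore $I_E(W;\mathcal P)=o(\ell)$.

Let $b$ be the produced block and $w$ its word. The mutual information between $w$ and the first $m$ letters of $W$ is also $o(\ell)$. It follows that
$$\E_E\log\frac{p(b)}{q_m(c_m)\nu[w]}=I_E\big((c_m,w);\mathcal P\big)+I(c_m;w)=o(\ell).$$
The reciprocal of this ratio has mean at most one, so the negative part of the logarithm has mean at most one. Markov's inequality and lemma \ref{lem:spread} now give
$$p(b)\le\exp(-\alpha m/4)\,\nu[w]$$
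with conditional probability $1-o(1)$. Since $\lambda(b)/\nu[w]$ is of order $\ell^{-2}$, the candidates with $p<\theta\lambda$ have expected total probability $1-o(1)$.

Truncation at $\zeta$ loses at most $2\varepsilon+\theta\rho$. The rule about earlier active times loses at most $\nu(Y^-\mid E)=\nu(Y^-)$, which is $o(1)$ by \eqref{eq:speed}.
\end{proof}

\noindent\textbf{Proof of proposition \ref{prop:rule}:}
We build the joint law in the opposite direction. Start with independent, unconditioned Poisson processes $\Pi_b$. Perform tests in succession, with the block and length of each determined by earlier results and by independent randomness. Declare a test of $b$ successful if $\Pi_b$ meets the next unused interval of the required length.

A test of length $x$ then succeeds with conditional probability $1-\exp(-x)$. Given the history, the $\Pi_b$ remain independent, and each is conditioned only on its own tests. This holds because a product measure conditioned on functions of separate coordinates is again a product. For the same reason we may test many distinct blocks at once. Conditioning further on all the counts $\Pi_b[0,\lambda(b)]$ also preserves the independence.

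\emph{The input $A'$.} First choose, independently of the $\Pi_b$, the number of paths at each site and their classes. Then go through the triples $(j,u,s)$ in lexicographic order. For each triple, do the following for all paths of rank $j$ and class $u$.
\begin{itemize}
\item Draw the letter at time $s$ with fresh randomness, from its conditional law given the earlier letters and test results of that path.
\item Go through the pairs $(w,i)$ in order, performing simultaneously all tests with index \eqref{eq:order}.
\end{itemize}
Paths starting at distinct sites test distinct blocks in such a step, since the tested block is a fixed one translated by the starting site.

The resulting paths have the law of $A'$. Given them, the $\Pi_b$ have the law prescribed by the sampling rule. This proves (a) for this input. Each step is a layer over $A$ and the previous steps. The variables revealed at a site are functions of $A'$ at that site, and together they determine it. So (c) follows from \eqref{eq:weight}.

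\emph{The input $F$.} Fix a finite set $K$ of blocks. The lines having a block of $K$ on some test list form a set of finite measure, and each has a first time at which this happens. Parametrize them from that time. Their intensity is then a finite sum, over sites, of restrictions of $t\nu\times\mathrm{Leb}$ to events depending only on the label and on the $P^+$-letters at times $\le0$.

So we can first draw the sites, pasts and labels of these lines, and then draw their futures independently, one line at a time in order of label. Use $\Pi_b$ for the tests of $b\in K$, and fresh randomness for everything else. This gives the joint law of the sampling rule, with $(\Pi_b)_{b\in K}$ independent Poisson processes. So (a) holds.

For (b), take $K=\{b\}$ and write $\lambda=\lambda(b)\le1$. Let $G$ be the total length of the tests of $b$, and let $\lambda_0(b)\le\lambda$ be the expected number of successes. Since $(1-\varepsilon^2)x\le1-\exp(-x)\le x$ for every test,
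$$\lambda_0(b)\le\E G\le2\lambda.$$
The variable $G$ is a sum over a Poisson process of terms bounded by $\varepsilon^2\lambda$. So $\operatorname{Var}G\le2\varepsilon^2\lambda^2$, and $\E\min(G,\lambda)\ge\lambda_0(b)-\sqrt2\,\varepsilon\lambda$.

Let $M$ count the successful tests whose intervals lie inside $[0,\lambda]$. The intervals inside $[0,\lambda]$ have total length at least $\min(G,\lambda)-\varepsilon^2\lambda$. Whether an interval lies inside is known before its test is made. Therefore
$$\E M\ge\lambda_0(b)-(\sqrt2\,\varepsilon+2\varepsilon^2)\lambda .$$
Both $A(b)$ and $N(b)$ are at least $M$ and have mean $\lambda$, so $\E|A(b)-N(b)|\le2(\lambda-\E M)$. Now sum over the blocks starting at $e$. We have $\sum\lambda(b)=\rho$, and $\sum\lambda_0(b)\ge(1-3\varepsilon)\rho$ by lemma \ref{lem:list}. This gives (b).
{\hfill$\Box$\medskip}

The next lemma says that good approximations of the lines give nearly the same output as the lines themselves.

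\begin{lemma}\label{lem:cont}
Keep the scale fixed. Consider higher scales with $\varepsilon'\to0$ and $L\to\infty$, and Poisson block processes $A'$ joined with $F$ so that $\|A'-N'\|\le10\varepsilon'\rho'$. Then $\|N[A']-N\|\to0$. Moreover, the total variation distance between the conditional laws of $A(e)$ for the inputs $F$ and $A'$ tends to zero in probability.
\end{lemma}

\begin{proof}
The expected number of visits to a given site by paths on which $A'$ and $N'$ differ is at most $10\varepsilon't$. For paths of $A'$ of rank greater than one it is at most $L\rho'^2$. Also, the proportion of visits of lines that lie in a block of $N'$, at least $\sqrt L$ steps from both of its ends, tends to one. This gives the first assertion.

The conditional law of $A(e)$ depends only on the tests made at active times within distance $m$ of $e$. By the preceding estimates, with probability tending to one these active times are the same for the two inputs, and in $A'$ they lie on paths of rank one, after at least $\sqrt L$ letters. With probability tending to one, the distinct lines involved also have distinct classes at the higher scale. The two orderings then agree.

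By martingale convergence, the numbers $p(b)$ computed from a long finite past converge to those computed from the whole past. By the choice of $\theta$ and $\zeta$, the test lists eventually coincide, and the lengths converge. A successful test on a line almost surely has positive length, so the conditioned Poisson laws converge in total variation.
\end{proof}

Finally we bound the weight in proposition \ref{prop:rule}(c). Let $H_2$ be the binary entropy function, and put
$$\Phi(P,\varepsilon)=t\big(H_2(36\varepsilon)+36\varepsilon\log(2|P|)\big).$$

\begin{lemma}\label{lem:forward}
Suppose $\rho\le\varepsilon$ and $\rho\ell\ge(1-2\varepsilon)t$. If Poisson block processes $A$ and $A'$ satisfy $\|N[A']-A\|\le11\varepsilon\rho$, then $H(A'(e)\mid A)\le\Phi(P,\varepsilon)+o(1)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Call a block produced by a path of $A'$ \emph{readable} if it is the only entry of $A$ at its starting site. The expected number of unreadable blocks starting at $e$ is at most $2\|N[A']-A\|+\rho^2$. So the readable blocks have intensity at least $(1-34\varepsilon)\rho$, and account for at least $(1-36\varepsilon)t$ letters per site. The paths of $A'$ have at most $t$ letters per site.

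In the words of $A'(e)$, replace the letters of readable blocks by stars. Given $A$, the words can be recovered from left to right: at the beginning of a run of stars the current site is known, and the missing word is the entry of $A$ there.

The proportion of unstarred letters is at most $36\varepsilon$. By subadditivity and concavity, the starred words have entropy at most $\Phi(P,\varepsilon)$ given their number. Their number and their classes have entropy $o(1)$.
\end{proof}

\section{Isomorphism up to a small Bernoulli factor}

In this section we prove the following approximate form of theorem \ref{thm:main}.

\begin{theorem}\label{thm:stable}
Let $P$ be the time-zero partition and let $\delta>0$. For all sufficiently small $\varepsilon$, and then all sufficiently large $\ell$, there are $a,a'\in(0,\delta)$ and an isomorphism
$$F\times B(a)\cong A\times B(a')$$
under which $\|A-N\|\le12\varepsilon\rho$.
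\end{theorem}

We will choose scales $(P_k,\varepsilon_k,\ell_k)$, starting from $(P,\varepsilon,\ell)$, with $P_{k+1}=P_k^+$ and
\begin{equation}\label{eq:Phi}
\Phi(P_k,\varepsilon_k)<2^{-k}\delta/16 .
\end{equation}
Each $\varepsilon_k$ is small enough, and each $\ell_k$ large enough, for the results of section \ref{sec:coupling}.

Given the first $k$ scales, define an extension $Z_k$ of $F$ as follows. Apply the sampling rule at scale $k$ to $F$, obtaining $A_k^k$. Apply the rule at scale $k-1$ to $A^k_k$, obtaining $A^k_{k-1}$, and continue down to $A_1^k$. By proposition \ref{prop:rule}(a), all of these are Poisson block processes. The law of $(A_1^k,\dots,A_j^k)$ is therefore the same for all $k\ge j$.

\begin{lemma}\label{lem:step}
Given the first $k$ scales and $\eta>0$, we can choose the next scale and a joining $W$ of $Z_k$ and $Z_{k+1}$ over $F$ such that:
\begin{enumerate}
\item[(a)] $\PP(A_j^k(e)\ne A_j^{k+1}(e))+\|A_j^k-A_j^{k+1}\|<\eta$ for all $j\le k$;
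\item[(b)] $W$ is a layered extension of weight less than $\eta$ of each of $Z_k$ and $Z_{k+1}$;
\item[(c)] $H(A^{k+1}_{k+1}(e)\mid A^{k+1}_k)<2^{-k}\delta/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $F$, draw $A^{k+1}_{k+1}$. Then, for $j=k,\dots,1$, draw the pairs $(A_j^k(\gamma),A_j^{k+1}(\gamma))$ independently over sites, from maximal couplings of their two prescribed conditional laws. Let $\varepsilon_{k+1}\to0$, with $\ell_{k+1}\to\infty$ sufficiently fast.

For $j=k$, the probability of disagreement tends to zero by proposition \ref{prop:rule}(b) and lemma \ref{lem:cont}. For smaller $j$ it does so by downward induction, since the conditional law at a site depends on the input at finitely many sites. The laws of the lists are fixed and their lengths are integrable, so (a) follows.

In this coupling, each chain is drawn from its own conditional laws whatever the other chain has done so far. Thus, given all of one chain, the processes of the other are successive layers when revealed from the highest scale downward. The total weight is at most
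$$H(A^{k+1}_{k+1}(e)\mid F)+\sum_{j\le k}\Big(H(A_j^{k+1}(e)\mid A_j^k(e))+H(A_j^k(e)\mid A_j^{k+1}(e))\Big).$$
The first term tends to zero by lemma \ref{lem:fano}. The others tend to zero because the variables have fixed laws of finite entropy and agree with probability tending to one. This proves (b).

Finally, lemma \ref{lem:cont}, the convergence in (a) and proposition \ref{prop:rule}(b) eventually give $\|N[A^{k+1}_{k+1}]-A_k^{k+1}\|\le11\varepsilon_k\rho_k$. So (c) follows from lemma \ref{lem:forward} and \eqref{eq:Phi}.
\end{proof}

\noindent\textbf{Proof of theorem \ref{thm:stable}:}
Let $\Omega=F\times B(\delta/4)$, and fix a dense sequence of sets in its measure algebra. By lemma \ref{lem:fano} and \eqref{eq:Phi}, $Z_1$ has weight less than $\delta/8$ over $F$ when $\ell$ is large. Proposition \ref{prop:layer} gives $\Omega\cong Z_1\times R_1$ over $F$, where $R_1$ is a Bernoulli shift with base entropy in $(0,\delta/4]$.

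Suppose we have an isomorphism
$$\Omega\cong Z_k\times Q_1\times\dots\times Q_{k-1}\times R_k$$
over $F$, where the $Q_j$ and $R_k$ are non-trivial Bernoulli shifts. Write $R_k$ as an infinite product of non-trivial Bernoulli shifts. Separating a distant tail gives $R_k\cong Q_k\times B(r_k)$ with $0<r_k<2^{-k}\delta/8$, and with the following property. Each of the first $k$ sets of our sequence is within $2^{-k}$ of a set determined by $F$, by $Q_1,\dots,Q_k$, and by the values of $A^k_1,\dots,A^k_k$ on a finite set $K_k$ of sites.

Apply lemma \ref{lem:step} with
$$\eta_k<\min\Big(r_k,\ \varepsilon_k\rho_k,\ \frac{2^{-k}}{k|K_k|},\ \frac{\eta_{k-1}}2\Big),\qquad\eta_0=1 .$$
Let $\omega$ and $\omega'$ be the weights of $W$ over $Z_k$ and $Z_{k+1}$. By proposition \ref{prop:layer},
$$Z_k\times B(r_k)\cong W\times B(r_k-\omega)\cong Z_{k+1}\times B(r_k-\omega+\omega').$$
The last factor is $R_{k+1}$, with base entropy at most $2r_k$. This completes the induction. The base entropies of the $Q_k$ have sum at most $\delta/2$.

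All the processes $A_j^k$ are now defined on $\Omega$. For fixed $j$, they stabilize almost surely at each site as $k\to\infty$. Let $A_j$ be the limit. Then
\begin{equation}\label{eq:limit}
\|A_j-N_j\|\le10\varepsilon_j\rho_j+2\eta_j\le12\varepsilon_j\rho_j .
\end{equation}
The factor $Z=\bigvee_jA_j$ is independent of $Q=\prod_kQ_k$, since the corresponding independence holds at each finite stage.

By \eqref{eq:view} and \eqref{eq:limit}, every view of $F$ is a limit of views of the $A_j$. So $Z$ contains $F$. Replacing $A_1^k,\dots,A_k^k$ by their limits changes a value on $K_k$ with probability at most $2k|K_k|\eta_k\le2^{1-k}$. Hence $Z$ and $Q$ generate $\Omega$, and $\Omega\cong Z\times Q$.

It remains to identify $Z$. The sequence $(A_j)$ is a Markov chain in which $A_j$ is obtained from $A_{j+1}$ by the sampling rule. By proposition \ref{prop:rule}(c) and lemma \ref{lem:step}(c), $A_1\vee\dots\vee A_{j+1}$ is a layered extension of $A_1\vee\dots\vee A_j$, of weight less than $2^{-j}\delta/8$. Applying proposition \ref{prop:layer} for each $j$ gives $Z\cong A_1\times B(\omega)$ over $A_1$, with $\omega\le\delta/8$. Together with \eqref{eq:limit} for $j=1$, this proves the theorem.
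{\hfill$\Box$\medskip}

\section{Removing the labels and the Bernoulli factor}

We now record the labels and the auxiliary Bernoulli factor in the lines themselves. To make room we lengthen the blocks, which raises the intensity. Repeating this, we reach the prescribed intensity from below.

Let $\pi$ be a probability on a finite set of \emph{marks}. Let $\bar F_t$ be the system $F_t$ built from $\nu\times\pi^{\Z}$, with $g$ ignoring the marks. This measure is ergodic, has entropy $h+H(\pi)$, and has the same $\alpha$. We denote its objects by bars. The system $\bar F_t$ is obtained from $F_t$ by marking the visits independently, which is a layer of weight $tH(\pi)$. So
\begin{equation}\label{eq:marks}
\bar F_t\cong F_t\times B(tH(\pi))\quad\text{over }F_t .
\end{equation}

An \emph{$n$-decoder} is a map $\Delta$, defined on a subset of $Y$, which assigns to $y$ the word $y_{-n}\cdots y_n$ together with marks for its letters and $n$ binary digits of a label. We require that its domain and values depend on finitely many coordinates. Given an unlabelled configuration of lines, let $\Delta(\gamma)$ be the counting measure obtained by applying $\Delta$ to those visits to $\gamma$ that lie in its domain.

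\begin{proposition}\label{prop:record}
Suppose that $u=(t'-t)h-tH(\pi)>0$. For every $n$ and $\eta>0$ there are an $n$-decoder $\Delta$ and an isomorphism
$$\bar F_t\times B(a)\cong F_{t'}\times B(a'),\qquad|a-u|<\eta,\quad0<a'<\eta,$$
under which $\E|\bar V_n(e)-\Delta(e)|<\eta$. Here $\Delta$ is applied to the lines of $F_{t'}$.
\end{proposition}

\begin{proof}
We take $\delta$ small, then $\varepsilon$ small, then $\ell$ large. Put $\ell'=\lfloor\ell t'/t\rfloor$. In this proof, $\bar A$ is the Poisson block process for $\bar F_t$ with parameters $(\varepsilon,\ell)$, and $A'$ is the one for $F_{t'}$ with parameters $(\varepsilon,\ell')$. Both use time-zero partitions. By \eqref{eq:rho}, $\rho'/\bar\rho\to1$.

An entry of $\bar A$ consists of a word $w\in\Sigma^\ell$ and an independent variable $\tau$, which lists the marks and the class. All but $o(1)$ of the law of $\tau$ is carried by $\exp(\ell H(\pi)+o(\ell))$ values. Choose $\beta$ with $H(\pi)<\beta<(t'-t)h/t$. Call $w'\in\Sigma^{\ell'}$ a \emph{light} continuation of its prefix $w\in\Sigma^\ell$ if $\nu[w']\le\exp(-\beta\ell)\nu[w]$. By the Shannon--McMillan theorem, light continuations have total probability $1-o(1)$.

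For each $w$, distribute its light continuations greedily among the typical values of $\tau$, never letting the conditional probability assigned to a value exceed the probability of that value. At the end, either all light continuations are used, or every typical value is filled to within $\exp(-\beta\ell)$. Assign the remaining continuations arbitrarily. We obtain a map $\psi(w')=(w,\tau)$ whose law is within $o(1)$, in total variation, of the law of an entry of $\bar A$.

Apply $\psi$ to the entries of $A'$, ignoring their classes. The intensity measures of $\psi(A')$ and $\bar A$ at a site differ by $o(\bar\rho)$. So we can couple $A'$ and $\bar A$ independently over sites, with $\|\bar A-\psi(A')\|=o(\bar\rho)$. Each is a layer over the other. By lemma \ref{lem:fano} and \eqref{eq:HA}, the weights are
$$\omega'=H(\bar A(e)\mid A'(e))=o(1),\qquad\bar\omega=H(A'(e)\mid\bar A(e))=\frac{u}{1+\varepsilon}+o(1).$$
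Proposition \ref{prop:layer} realizes this coupling by an isomorphism $\bar A\times B(\bar\omega)\cong A'\times B(\omega')$. Theorem \ref{thm:stable} gives
$$\bar F_t\times B(a_1)\cong\bar A\times B(a_2),\qquad A'\times B(a_3)\cong F_{t'}\times B(a_4),$$
with all $a_i\in(0,\delta)$. Composing the three isomorphisms, we get
$$\bar F_t\times B(a_1+\bar\omega+a_3)\cong F_{t'}\times B(a_2+\omega'+a_4).$$
These base entropies satisfy the required bounds. Under this isomorphism,
$$\|\psi(N')-\bar N\|\le12\varepsilon\rho'+o(\bar\rho)+12\varepsilon\bar\rho .$$
By \eqref{eq:view}, $\E|\bar V_n[\psi(N')](e)-\bar V_n(e)|\le25\varepsilon t+o(1)$.

A visit of a block of $\psi(N')$ is a visit of a line of $F_{t'}$, because $\psi$ keeps the first $\ell$ letters. The name $y$ of that visit determines its position in the Rokhlin tower and the word of its block. Thus $\bar V_n[\psi(N')]$ is obtained by applying a partially defined measurable map to the unlabelled visits. Approximating this map in $\nu$-measure by one depending on finitely many coordinates gives $\Delta$.
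\end{proof}

\noindent\textbf{Proof of theorem \ref{thm:main}:}
Fix $\delta>0$. We construct intensities $t_k\uparrow t$ and Bernoulli shifts $\Omega_k$ with $\Omega_{k+1}=\Omega_k\times B(s_k)$, together with isomorphisms
$$\Omega_k\cong F_{t_k}\times B(r_k),\qquad0<r_k<(t-t_k)h .$$
Choose $t_1\in(0,t)$ with $(t-t_1)h<\delta$. Theorem \ref{thm:stable} and \eqref{eq:HA} provide $\Omega_1$, with base entropy within $\delta$ of $t_1h$. Whenever $\Omega_j$ has been defined, fix a dense sequence of sets in it.

At stage $k$, let $\mathcal S_k$ consist of the first $k$ sets from each of $\Omega_1,\dots,\Omega_k$. As in the proof of theorem \ref{thm:stable}, split $B(r_k)\cong B(r)\times B(r_k-r)$ with $0<r<r_k$, so that the sets of $\mathcal S_k$ are well approximated in $F_{t_k}\times B(r)$. Choose $\pi$ with $t_kH(\pi)=r$, and identify this product with $\bar F_{t_k}$ by \eqref{eq:marks}.

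In this way we find $n_k$ and a finite set $K_k$ of sites such that each set of $\mathcal S_k$ is within $2^{-k}$ of a set determined by $(\bar V_{n_k}(\gamma))_{\gamma\in K_k}$. We take $n_k$ larger than $k$ and than the radius of dependence of every earlier decoder. Put $\eta_k=\min(2^{-k}/|K_k|,\eta_{k-1}/2)$, with $\eta_0=1$. Choose $t_{k+1}<t$ such that
$$t-t_{k+1}<\eta_k,\qquad(t_{k+1}-t_k)h>r_k .$$

Apply proposition \ref{prop:record} to $t_k$, $t_{k+1}$ and $n_k$. Here $u=(t_{k+1}-t_k)h-r>r_k-r$. Take
$$\eta<\min\big(\eta_k,\ 2^{-k}\delta,\ (t-t_{k+1})h,\ u-(r_k-r)\big).$$
We obtain a decoder $\Delta_k$ and numbers $a,a'$. Set $s_k=a-(r_k-r)>0$ and $r_{k+1}=a'$. Then
$$\Omega_{k+1}=\Omega_k\times B(s_k)\cong\bar F_{t_k}\times B(a)\cong F_{t_{k+1}}\times B(r_{k+1}),$$
which completes the induction.

Since $s_k\le(t_{k+1}-t_k)h+2^{-k}\delta$, the inverse limit $\Omega=\Omega_1\times\prod_kB(s_k)$ is a Bernoulli shift with base entropy within $2\delta$ of $th$. We show that $\Omega\cong X^*_t$.

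Let $U_n^k$ be the unlabelled, unmarked $n$-view of $F_{t_k}$, regarded as a process on $\Omega$. The expected mass of $\Delta_k(e)$ is at least $t_k-\eta_k$. So the expected number of visits to $e$ outside the domain of $\Delta_k$ is at most $t_{k+1}-t_k+\eta_k$. A decoder does not change letters, and hence
\begin{equation}\label{eq:cauchy}
\E|U_n^{k+1}(e)-U_n^k(e)|\le t_{k+1}-t_k+2\eta_k\qquad(n\le n_k).
\end{equation}
These bounds are summable, so $U_n^k$ converges to a process $U_n$. The views of $X^*_{t_k}$ converge in law to those of $X_t^*$. Therefore the $U_n$ generate a factor of $\Omega$ isomorphic to $X_t^*$.

It remains to see that this factor is everything. The variable $\Delta_k(e)$ is a function of $U^{k+1}_{n}(e)$, where $n$ is the radius of dependence of $\Delta_k$. By \eqref{eq:cauchy}, this view differs from $U_n(e)$ with probability at most
$$t-t_{k+1}+2\sum_{j>k}\eta_j\le3\eta_k .$$
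This bound does not depend on the complexity of the decoder. Consequently the stage $k$ view $\bar V_{n_k}(\gamma)$ equals a function of $U_n(\gamma)$, except with probability $4\eta_k$. Each set of $\mathcal S_k$ is thus within $5\cdot2^{-k}$ of the factor generated by the $U_n$, and so that factor is $\Omega$.

Since $\delta$ was arbitrary, the base entropy can be taken arbitrarily close to $th$. For sofic $\Gamma$ it is an isomorphism invariant, so it equals $th$.
{\hfill$\Box$\medskip}

\section{Geodesic currents and quasi-factors}\label{sec:geodesics}

Let $M$ be a closed Riemannian manifold of nonpositive curvature, with fundamental group $\Gamma$. Let $\kappa$ be a finite ergodic invariant measure for its geodesic flow $\phi$. Write $h(\kappa)$ for the entropy of the flow under the normalized measure, multiplied by the total mass of $\kappa$.

The lift of $\kappa$ to $T^1\widetilde M$ is the product of arc length and a $\Gamma$-invariant measure on the space of oriented geodesics of $\widetilde M$. This measure is the \emph{geodesic current} of $\kappa$.

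\begin{theorem}\label{thm:geodesics}
If $h(\kappa)>0$, the Poisson suspension of the geodesic current of $\kappa$ is isomorphic to a Bernoulli shift over $\Gamma$. If $\Gamma$ is sofic, the suspension is Bernoulli if and only if $h(\kappa)>0$, and it is then isomorphic to $B(h(\kappa))$.
\end{theorem}

\begin{proof}
If $\kappa$ is carried by a closed geodesic, the current has an atom with infinite stabilizer. The suspension is then not mixing, so it is not Bernoulli.

Otherwise, represent the flow over a cross-section $(Y,\nu,S)$, with a roof function $r$ that is bounded above and bounded below by some $r_0>0$ \cite{AK}. Lift $Y$ to a bounded Borel fundamental domain by $y\mapsto\tilde y$. The equation $\phi_{r(y)}\tilde y=g(y)\widetilde{Sy}$ defines a finitely valued map $g:Y\to\Gamma$. The entropy $h$ of $S$ is finite, so Krieger's theorem gives a finite generator which determines $g$.

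Geodesics now correspond to lines, and the current is $t\mu$ with $t=\kappa(T^1M)/\int r\,d\nu$. By Abramov's formula, $th=h(\kappa)$.

We check that $\alpha=0$ implies $h(\kappa)=0$. If $\alpha=0$, Markov's inequality gives sets $G_n\subset\Gamma$ of size $\exp(o(n))$ with $\nu(c_n\in G_n)\ge1/2$. The sets
$$O_n=\{\phi_sy:c_n(y)\in G_n,\ 0\le s<r_0\}$$
have measure bounded away from zero. Their vectors lift to initial vectors of geodesic segments of length at least $(n-1)r_0$, running from a fixed compact set $K$ to $G_nK$. By convexity of distance, two segments with close endpoints stay close throughout. So for each fixed radius, $O_n$ is covered by $O(|G_n|)$ Bowen balls of length $(n-1)r_0-1$. By Katok's entropy formula \cite{Kat}, the entropy is the growth rate of such covering numbers as the radius tends to zero. Hence $h(\kappa)=0$.

Theorem \ref{thm:main} therefore applies whenever $h(\kappa)>0$.

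Suppose finally that $h(\kappa)=0$. Form the block processes $N$ of section \ref{sec:blocks}, with no labels. A non-negative integer valued variable of mean $\lambda\le1$ has entropy at most $\lambda(2-\log\lambda)$. Summing over the blocks at $e$, and using $h=0$, gives $H(N(e))=o(1)$. Along scales with $\varepsilon_k\to0$ and $\ell_k\to\infty$ fast enough, the processes $N_k$ determine all views, while $\sum_kH(N_k(e))$ is as small as we wish. The suspension thus has generators of arbitrarily small entropy. It is non-trivial, so for sofic $\Gamma$ it is not Bernoulli.
\end{proof}

Fundamental groups of closed hyperbolic manifolds are residually finite, hence sofic. So two ergodic currents of positive entropy on such a manifold have isomorphic suspensions exactly when their values of $h(\kappa)$ agree. In particular, the isometry invariant Poisson processes of oriented geodesics in hyperbolic space are Bernoulli under every torsion-free cocompact lattice, and different intensities give non-isomorphic actions.

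The same classification holds for a finitely generated free group and ergodic measures of positive entropy on bi-infinite reduced words. There $c_n$ determines the first $n$ letters, so $\alpha=h$.

Recall from \cite{M} that a quasi-factor of $(X,\mu)$ is an invariant random measure on $X$ with barycenter $\mu$. As observed there, a Poisson process of intensity $t\mu$ whose atoms are given mass $1/t$ is a quasi-factor. Theorem \ref{thm:main} therefore gives:

\begin{corollary}
If $\Gamma$ is sofic and $\alpha>0$, every Bernoulli shift over $\Gamma$ of finite positive entropy is isomorphic to a rescaled Poisson quasi-factor of $(X,\mu)$, for exactly one value of $t$.
\end{corollary}

We end with a question. The coupling in section \ref{sec:coupling} uses the order of the blocks along a line. Does theorem \ref{thm:main} have an analogue for cocycles over $\Z^d$-actions, such as those describing Poisson processes of flats in symmetric spaces of higher rank?

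\end{document}
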